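\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[all]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Orb}{\mathcal{O}}
\newcommand{\Vect}{\mathbf{V}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Ga}{\mathbf{G}_a}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\ms}{\mathscr}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
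\DeclareMathOperator{\Spec}{Spec}

\title[Local to global for unipotent morphisms]{An elementary proof of the
local to global principle for unipotent morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the local to global principle of Bragg, Hall
and Mathur for unipotent morphisms of algebraic stacks. We recover their
theorems on the resolution property for (1) $\Ga$-gerbes and (2) smooth
separated Deligne--Mumford stacks with quasi-projective coarse spaces.
Sch\"appi's theorem and a cohomological limit argument are replaced by a
fiber product of sheaves. We also show that the splitting asserted in their
descent theorem for flags can fail, and we determine exactly when it holds.
\end{abstract}
\maketitle

\section{Introduction}

Grothendieck asked whether every torsion class in $\mathrm{H}^2(S,\Gm)$
comes from an Azumaya algebra, and Gabber proved that it does when the
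scheme $S$ carries an ample line bundle \cite{dJ}. By
\cite{EHKV,Tot,Gro}, this amounts to saying that the associated
$\Gm$-gerbe has the \emph{resolution property}: its vector bundles generate
its quasi-coherent sheaves. Kresch and Vistoli deduced the resolution
property for a large class of generically tame Deligne--Mumford stacks
\cite{KV}. Bragg, Hall and Mathur \cite{BHM} then found an additive
counterpart of Gabber's theorem and removed the tameness hypothesis.

\begin{maintheorem}[{\cite[Thm.~A]{BHM}}]\label{MT:A}
Every $\Ga$-gerbe over a quasi-compact algebraic stack with affine diagonal
and the resolution property again has the resolution property.
\end{maintheorem}

\begin{maintheorem}[{\cite[Thm.~B]{BHM}}]\label{MT:B}
The resolution property holds for every smooth separated Deligne--Mumford
stack of finite type over a field whose coarse moduli space is
quasi-projective.
\end{maintheorem}

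Behind both results lie a descent theorem for flags and a local to global
principle. The purpose of this paper is to prove these two statements
directly from the definition of the resolution property. We obtain the
first in the following form.

\begin{maintheorem}\label{MT:C}
Let $f\colon X\to S$ be a morphism of quasi-compact and quasi-separated
algebraic stacks, where $S$ has affine diagonal and the resolution property.
Let $p\colon S'\to S$ be a flat morphism from an affine scheme, with base
change $q\colon X'\to X$. Let $V$ be an iterated extension of copies of
$\Orb_{X'}$.
\begin{enumerate}
\item There are a vector bundle $W$ on $X$ and a surjection $q^*W\to V$. It
can be chosen to be a map of flags that is split on each graded piece.
\item A vector bundle $W$ with a split surjection $q^*W\to V$ exists if and
only if the counit $q^*q_*V\to V$ has a section. This is always so if $p$
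is \'etale.
\end{enumerate}
\end{maintheorem}

In \cite[Thm.~C]{BHM}, a split surjection is claimed for every faithfully
flat $p$.\footnote{Statements and numbering in \cite{BHM} are quoted from
the arXiv version dated January 22, 2025.} That claim is false (Example
\ref{E:nonsplit}). Part (2) proves it in exactly those cases in which it is
true. Although the splitting is used in \cite{BHM} to derive the local to
global principle, we prove the principle with no change to its statement.
The terminology is recalled in Definitions \ref{D:faithful} and
\ref{D:unipotent}.

\begin{maintheorem}[{\cite[Thm.~5.5]{BHM}}]\label{MT:D}
Let $S$ be a quasi-compact algebraic stack with affine diagonal, and let
$f\colon X\to S$ be locally unipotent (resp., locally R-unipotent).
\begin{enumerate}
\item The resolution property for $S$ implies that $X$ is a global quotient
(resp., has the resolution property).
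\item If complete flags generate the quasi-coherent sheaves on $S$, then $f$
is unipotent (resp., R-unipotent).
\end{enumerate}
\end{maintheorem}

The proof in \cite{BHM} starts from Sch\"appi's theorem
\cite[Thm.~1.3.1]{Sch}, which writes $p_*\Orb_{S'}$ as a filtered colimit of
vector bundles. It lifts extension classes to a finite stage by commuting
$\Ext^1$ with this colimit. It then passes to the resolution property
through the theory of tensor generators \cite{Gro}, and obtains its local
examples from Raynaud's results on homogeneous spaces. Olander and Olsson
use the same colimit argument in their extension to trigonalizable groups
\cite[\S3]{OO}. We know of no other proof.

Our proof uses none of these tools. We reverse the arrow and embed $V$ in
$q^*W$, so that extensions are pulled back instead of being lifted. It then
suffices to lift one section at a time to a vector bundle on $S$, which the
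resolution property does by definition. At no extra cost, the construction
factors any given map $V\to q^*M$ through the pullback of a map $W\to M$
(Theorem \ref{T:factor}). So local generators give global generators at
once, and no splitting is needed. The whole descent argument consists of
Lemmas \ref{L:lift} and \ref{L:extend} and Theorem \ref{T:factor}.

Several ingredients are borrowed. The induction along a flag, with graded
pieces enlarged by bundles from the base, is from \cite{BHM}. Lifting a
section over an affine cover is also a step in the proof of Sch\"appi's
theorem, and Lemma \ref{L:extend} is the usual way to efface quasi-coherent
cohomology. The reduction of Theorem \ref{MT:B} to gerbes follows
\cite{KV} and \cite[\S6]{BHM}, and we claim nothing new for it.

\section{Frame bundles and the resolution property}

We follow the conventions of \cite{Stacks} and abbreviate ``quasi-compact
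and quasi-separated'' to \emph{qcqs}. Vector bundles have finite constant
rank, and a \emph{subbundle} is a subsheaf whose quotient is a vector
bundle. A set of vector bundles \emph{generates} if every quasi-coherent
sheaf is a quotient of a direct sum of its members. A stack has the
\emph{resolution property} if it is qcqs and has such a set.

We freely use fpqc descent and the fact that pushforward of quasi-coherent
sheaves along a qcqs morphism commutes with direct sums and flat base
change. In particular, if $\delta$ is a function on a qcqs stack $Y$ with
non-vanishing locus $Y_\delta$, then
$\Gamma(Y_\delta,M)=\Gamma(Y,M)[1/\delta]$ for every quasi-coherent $M$.

\begin{definition}\label{D:faithful}
Let $f\colon X\to S$ be a morphism of algebraic stacks. Let $V$ be a vector
bundle of rank $r$ on $X$, with frame bundle
$\Fr(V)=\underline{\Isom}_X(\Orb_X^{\oplus r},V)$. We call $V$
\emph{$f$-faithful} if $\Fr(V)\to S$ is qcqs and representable, and
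\emph{$f$-R-faithful} if $\Fr(V)\to S$ is quasi-affine. For affine $S$ these
conditions do not depend on $f$, and we omit it. A \emph{global quotient} is
a stack with a faithful vector bundle.
\end{definition}

If $f$ is qcqs, then $V$ is $f$-faithful exactly when the relative inertia
of $f$ acts faithfully on $V$. In \cite{BHM}, R-faithful bundles are defined
as faithful tensor generators. This is the same notion, because in the
presence of affine stabilizers a bundle is an $f$-tensor generator if and
only if its frame bundle is quasi-affine over $S$ \cite[Thm.~6.4]{Gro}. We
need that result only to match the terminology.

The first part of the next lemma is a variant of arguments of Thomason
\cite{Tho} and Hovey \cite[Prop.~1.4.4]{Hov}. It is the only result of this
section needed for Theorems \ref{MT:A} and \ref{MT:B}.

\begin{lemma}\label{L:frame}
Let $V$ be an R-faithful vector bundle of rank $r$ on a qcqs algebraic stack
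$Y$, with $\det V\simeq\Orb_Y$.
\begin{enumerate}
\item The duals of the bundles $P_d=\Sym^d((V^\vee)^{\oplus r})$, $d\geq 0$,
generate.
\item If $V$ is a subbundle of a vector bundle $W$, then $W$ is R-faithful.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The determinant is a function $\delta$ on
$\underline{\Hom}_Y(\Orb_Y^{\oplus r},V)=\Spec_Y\bigoplus_d P_d$, and
$T=\Fr(V)$ is its non-vanishing locus. So for $M$ quasi-coherent on $Y$,
\[
\Gamma(T,M_T)=\Bigl(\bigoplus_d\Hom(P_d^\vee,M)\Bigr)[1/\delta].
\]
By naturality in $M$, the section given by $h\colon P_d^\vee\to M$ lies in
the image of $h_T$. Since $T$ is quasi-affine, $M_T$ is globally generated.
Thus the maps $h$ are jointly surjective over $T$, and hence over $Y$.

(2) On $Z=\Fr(W)$ we have a subbundle $V_Z\subseteq\Orb_Z^{\oplus N}$. For
each set $I$ of $r$ coordinates, the determinant of the projection
$V_Z\to\Orb_Z^{\oplus I}$ is a function $\delta_I$ on $Z$. The non-vanishing
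loci $Z_I$ cover $Z$. The trivialization of $V$ on $Z_I$ gives a
$Y$-morphism $Z_I\to\Fr(V)$, which is affine because both sides are affine
over $Y$. So $Z_I$ is a quasi-affine scheme. Put $A=\Gamma(Z,\Orb_Z)$. Over
$\Spec A[1/\delta_I]$, the morphism $Z\to\Spec A$ is the open immersion
$Z_I\to\Spec\Gamma(Z_I,\Orb_{Z_I})$. Hence $Z$ is quasi-affine.
\end{proof}

The following is a weak form of a theorem of Totaro and Gross
\cite[Lem.~4.1]{Tot}, \cite[Thm.~1.1]{Gro}. It has a quick direct proof.

\begin{lemma}\label{L:base}
An algebraic stack $S$ with affine diagonal and the resolution property has
a faithful vector bundle.
\end{lemma}

\begin{proof}
Let $p\colon S'\to S$ be a smooth surjection from an affine scheme. Since
$p$ is affine and of finite type, there are a vector bundle $F$ and a map
$F\to p_*\Orb_{S'}$ whose image generates $p_*\Orb_{S'}$ as an algebra. Let
$g$ be an automorphism of an object $x\in S(T)$ that acts trivially on
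$x^*F$. Then $g$ acts trivially on
$T'=\Spec_T(x^*p_*\Orb_{S'})=S'\times_ST$. This action is by composition
with the tautological isomorphism on the fiber product, so $g|_{T'}=1$. As
$T'\to T$ is a smooth cover, $g=1$.
\end{proof}

\section{Flags}\label{S:flags}

A \emph{flag} $V_\bullet$ of length $n$ is a vector bundle $V$ with a
filtration $0=V_0\subseteq\dots\subseteq V_n=V$ whose graded pieces
$\gr_iV=V_i/V_{i-1}$ are vector bundles. It is \emph{complete} if they are
line bundles, \emph{trivially graded} if they are trivial, and
\emph{$f$-graded} if they are pullbacks of vector bundles along $f$. Direct
sums, duals and symmetric powers of trivially graded flags are trivially
graded. For symmetric powers, order the monomials in a local basis adapted
to the flag lexicographically.

Throughout this section we fix a $2$-cartesian square of algebraic stacks
\[
\xymatrix{X'\ar[r]^q\ar[d]_{f'} & X\ar[d]^f\\ S'\ar[r]^p & S}
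\]
in which $S$ is quasi-compact with affine diagonal, $f$ is qcqs, $S'$ is an
affine scheme and $p$ is flat. Thus $p$ and $q$ are affine and flat. We also
fix a generating set $\Vect$ of vector bundles on $S$ that contains $\Orb_S$
and is closed under finite direct sums.

The first lemma uses that $\Vect$ generates. The second uses that $S$ has
affine diagonal.

\begin{lemma}\label{L:lift}
Let $E$ be a vector bundle and $Q$ a quasi-coherent sheaf on $X$. Every map
$\sigma\colon q^*E\to q^*Q$ factors as
\[
q^*E\xrightarrow{\ \iota\ }q^*(E\otimes f^*F)\xrightarrow{\ q^*\tau\ }q^*Q
\]
for some $F\in\Vect$, some $\tau\colon E\otimes f^*F\to Q$ and some split
injection $\iota$.
\end{lemma}

\begin{proof}
Put $N=f_*(E^\vee\otimes Q)$. By flat base change, $\sigma$ is an element of
$\Gamma(S',p^*N)$. Since $S'$ is affine, the functor $\Gamma(S',p^*(-))$
preserves surjections and direct sums. So there is a map $F\to N$, with
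$F\in\Vect$, that carries some $s\in\Gamma(S',p^*F)$ to $\sigma$. Replace
$(F,s)$ by $(F\oplus\Orb_S,(s,1))$, sending the new summand to zero in $N$.
Now $s\colon\Orb_{S'}\to p^*F$ is split injective. Take $\tau$ adjoint to
$F\to N$, and $\iota=\mathrm{id}\otimes f'^*s$.
\end{proof}

\begin{lemma}\label{L:extend}
Every quasi-coherent sheaf $W$ on $X$ embeds in a quasi-coherent sheaf $J$
with the following property: if $A$ is a subbundle of a vector bundle $B$ on
$X'$, then every map $A\to q^*J$ extends to $B$.
\end{lemma}

\begin{proof}
Choose a smooth surjection $u\colon U\to X$ from an affine scheme. It is
qcqs and faithfully flat, so $J=u_*u^*W$ is quasi-coherent and $W\to J$ is
injective. Put $U'=U\times_XX'$. By flat base change and adjunction, maps
$A\to q^*J$ are the same as maps $A_{U'}\to W_{U'}$, and likewise for $B$.
But $U'$ is an affine scheme because $q$ is affine, so $A_{U'}$ is a direct
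summand of $B_{U'}$.
\end{proof}

\begin{theorem}\label{T:factor}
Let $V_\bullet$ be a flag of length $n$ on $X'$ with $\gr_iV\simeq q^*E_i$
for vector bundles $E_i$ on $X$. Let $M$ be a quasi-coherent sheaf on $X$.
Then every map $\phi\colon V\to q^*M$ factors as
\[
V\xrightarrow{\ \alpha\ }q^*W\xrightarrow{\ q^*\psi\ }q^*M,
\]
where $W_\bullet$ is a flag of length $n$ on $X$, $\psi\colon W\to M$ is a
map, and
\begin{enumerate}
\item $\gr_iW\simeq E_i\otimes f^*F_i$ with $F_i\in\Vect$;
\item $\alpha$ respects the filtrations and each $\gr_i\alpha$ is split
injective.
\end{enumerate}
In particular, $\alpha$ makes $V$ a subbundle of $q^*W$.
\end{theorem}

\begin{proof}
We use induction on $n$, taking $W=0$ if $n=0$. Suppose that $W_{n-1}$,
$\alpha_{n-1}$ and $\psi_{n-1}$ have been constructed for
$\phi|_{V_{n-1}}$. Choose $j\colon W_{n-1}\hookrightarrow J$ as in Lemma
\ref{L:extend}, and extend $q^*j\circ\alpha_{n-1}$ to a map
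$\beta\colon V\to q^*J$. Let $Q$ be the cokernel of the injection
$(\psi_{n-1},j)\colon W_{n-1}\to M\oplus J$. We get a commutative diagram
with exact rows, which defines $\sigma$:
\[
\xymatrix{
0\ar[r] & V_{n-1}\ar[r]\ar[d]_{\alpha_{n-1}} & V\ar[r]\ar[d]^{(\phi,\beta)}
 & q^*E_n\ar[r]\ar[d]^{\sigma} & 0\\
0\ar[r] & q^*W_{n-1}\ar[r] & q^*(M\oplus J)\ar[r] & q^*Q\ar[r] & 0.}
\]
By Lemma \ref{L:lift}, $\sigma=q^*\tau\circ\iota$ with
$\tau\colon E_n\otimes f^*F_n\to Q$ and $\iota$ split injective. Define
\[
W=(M\oplus J)\times_Q(E_n\otimes f^*F_n),
\]
and let $\psi$ be the projection to $M$. Then $W$ is an extension of
$E_n\otimes f^*F_n$ by $W_{n-1}$, so it is a flag satisfying (1). As $q^*$
is exact, it preserves this fiber product. Hence $(\phi,\beta)$ and the
composite $V\to q^*E_n\xrightarrow{\iota}q^*(E_n\otimes f^*F_n)$ define a
map $\alpha\colon V\to q^*W$. It restricts to $\alpha_{n-1}$ on $V_{n-1}$,
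induces $\iota$ on $\gr_n$, and satisfies $q^*\psi\circ\alpha=\phi$.

Finally, (2) shows that $\alpha$ is injective and that its cokernel is an
iterated extension of vector bundles.
\end{proof}

Theorem \ref{MT:C} is the case $E_i=\Orb_X$ of the next corollary. The rest
of this section is not used in the proofs of Theorems \ref{MT:A},
\ref{MT:B} and \ref{MT:D}.

\begin{corollary}\label{C:descent}
Let $V_\bullet$ be as in Theorem \ref{T:factor}.
\begin{enumerate}
\item There are a flag $W_\bullet$ of length $n$ on $X$, with
$\gr_iW\simeq E_i\otimes f^*F_i^\vee$ and $F_i\in\Vect$, and a filtered
surjection $q^*W\to V$ that is split surjective on each graded piece.
\item There is a split surjection $q^*W\to V$ for some vector bundle $W$ on
$X$ if and only if the counit $\epsilon\colon q^*q_*V\to V$ has a section.
This holds if $p$ is \'etale.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), apply Theorem \ref{T:factor} to the dual flag $V^\vee$ with $M=0$,
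and dualize.

For (2), every map $q^*W\to V$ factors through $\epsilon$, so the condition
is necessary. Conversely, let $\phi$ be a section of $\epsilon$ and apply
Theorem \ref{T:factor} with $M=q_*V$. Then $\alpha$ is a section of
$\epsilon\circ q^*\psi\colon q^*W\to V$.

If $p$ is \'etale, the diagonal of $X'\times_XX'$ is open and closed. Under
base change $q^*q_*V\simeq\mathrm{pr}_{1*}\mathrm{pr}_2^*V$, the counit is
restriction to the diagonal. Extension by zero is a section.
\end{proof}

\begin{example}\label{E:nonsplit}
Let $k$ be an infinite field. Take $S=\Spec k$, $S'=\Spec k[t]$ and
$X=B(\Ga^2)$. Let $V$ be the trivially graded flag on $X'$ given by the
representation
\[
(x,y)\longmapsto\begin{pmatrix}1&x+ty\\0&1\end{pmatrix}
\]
of $\Ga^2$ over $k[t]$. Its specializations $V(a)$ at $t=a\in k$ are
indecomposable, being non-trivial unipotent representations of dimension
two. They are pairwise non-isomorphic, since their kernels differ. If $V$
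were a direct summand of $q^*W$ for a vector bundle $W$ on $X$, then every
$V(a)$ would be a direct summand of the finite-dimensional representation
$W$. This contradicts the Krull--Schmidt theorem.
\end{example}

So the splitting in \cite[Thms.~C and 4.8]{BHM}, which also appears in the
lemma on extensions in \cite[\S3]{OO}, can fail for a smooth cover. The gap
in \cite{BHM} is in the last step of the proof of Theorem 4.8. Pushing out
an extension along a split surjection gives a surjection of the middle
terms, but this surjection need not split.

\begin{remark}
For faithfully flat $p$, the supplementary properties in
\cite[Thm.~4.8]{BHM} can each be arranged in Corollary \ref{C:descent}(1).
\begin{enumerate}
\item[(a)] If $V$ is faithful, then so is $q^*W$. Suppose that $V$ is
R-faithful. Apply Lemma \ref{L:frame}(2) to $V^\vee\subseteq q^*W^\vee$ over
the fiber product of the $\Fr(q^*E_i)$, where $\det V$ is trivial. By
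descent, the fiber product of $\Fr(W)$ and the $\Fr(E_i)$ is quasi-affine
over $S$. The quotient of $\GL_N$ by a block diagonal subgroup is affine, so
$W\oplus\bigoplus_iE_i$ is $f$-R-faithful. Passing to this sum only replaces
$F_i$ by $F_i\oplus\Orb_S$.
\item[(b)] Suppose that $p_*\Orb_{S'}$ is given as a filtered colimit of
vector bundles $G_\lambda$. Then
$\Gamma(S',p^*N)=\varinjlim\Hom(G_\lambda^\vee,N)$, and
$p^*G_\lambda\to\Orb_{S'}$ is split surjective for large $\lambda$. So we
may take $F=G_\lambda^\vee$ in Lemma \ref{L:lift}.
\item[(c)] If the $E_i$ come from $S$, then $W_\bullet$ is $f$-graded.
\item[(d)] Suppose that the members of $\Vect$ admit complete flags. If the
$E_i$ are line bundles, then $W_\bullet$ has a complete refinement. If the
$E_i$ come from $S$, we may first add summands to $V_\bullet$ to make it
trivially graded, as $S'$ is affine. The resulting $W_\bullet$ has a
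complete $f$-graded refinement.
\end{enumerate}
\end{remark}

\section{Unipotent morphisms}

\begin{definition}[{\cite[Def.~5.1]{BHM}}]\label{D:unipotent}
A morphism of algebraic stacks $f\colon X\to S$ is \emph{(R-)unipotent} if
some $f$-(R-)faithful vector bundle on $X$ carries a complete $f$-graded
flag. It is \emph{locally (R-)unipotent} if it becomes (R-)unipotent over an
fpqc cover of $S$.
\end{definition}

\begin{proof}[Proof of Theorem \ref{MT:D}]
Since $S$ is quasi-compact, we may refine the given cover to a faithfully
flat $p\colon S'\to S$, with $S'$ affine, on which the line bundles grading
the flag are trivial. Thus $X'=X\times_SS'$ has a trivially graded flag $V$
that is faithful (resp., R-faithful). Then $X'$ is qcqs, being the quotient
of $\Fr(V)$ by a general linear group, and so $f$ is qcqs by descent. Let
$\Vect$ consist of all vector bundles on $S$ in case (1), and of those that
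admit a complete flag in case (2). We are now in the setting of
\S\ref{S:flags}.

\emph{The resolution property.} Suppose that $V$ is R-faithful. Let $M$ be
quasi-coherent on $X$, and let $M_0\subseteq M$ be the sum of the images of
all maps from vector bundles. By Lemma \ref{L:frame}(1), $q^*M$ is the sum
of the images of maps from trivially graded flags. By Theorem
\ref{T:factor}, each such map lands in $q^*M_0$. Hence $q^*M_0=q^*M$, and
$M_0=M$ by faithful flatness.

\emph{The remaining assertions.} Theorem \ref{T:factor} with $M=0$ makes $V$
a subbundle of $q^*W$, where $\gr_iW\simeq f^*F_i$ and $F_i\in\Vect$. An
automorphism that acts trivially on $q^*W$ acts trivially on $V$, so $q^*W$
is faithful. If $V$ is R-faithful, then so is $q^*W$, by Lemma
\ref{L:frame}(2). By descent, $W$ is $f$-faithful (resp., $f$-R-faithful).
In case (1), choose a faithful bundle $F$ on $S$ (Lemma \ref{L:base}). Then
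$W\oplus f^*F$ is faithful, so $X$ is a global quotient. In case (2),
complete flags on the $F_i$ refine $W_\bullet$ to a complete $f$-graded
flag, so $f$ is unipotent (resp., R-unipotent).
\end{proof}

\section{Applications}

\subsection{Additive gerbes}

\begin{proof}[Proof of Theorem \ref{MT:A}]
Over a flat cover of the base, the gerbe is $B\Ga$. The representation
$t\mapsto\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$ is a
complete trivially graded flag on $B\Ga$ with frame bundle $\GL_2/\Ga$. The
first column and the determinant identify this quotient with the
quasi-affine scheme $(\mathbf{A}^2\smallsetminus 0)\times\Gm$. So the gerbe
is locally R-unipotent, and Theorem \ref{MT:D}(1) applies.
\end{proof}

\subsection{Smooth Deligne--Mumford stacks}

Let $k$ be a field. As in \cite[\S6]{BHM}, we need the following known
results.
\begin{enumerate}
\item[(i)] A smooth separated Deligne--Mumford stack of finite type over $k$
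is a gerbe, with finite \'etale relative inertia, over another such stack
$\ms Y$ that has generically trivial stabilizers and the same coarse space
\cite[Prop.~2.1]{Ols}, \cite[Ex.~A.3]{AOV}.
\item[(ii)] Such a $\ms Y$ is a global quotient \cite[Thm.~2.18]{EHKV}. If
its coarse space is quasi-projective, it therefore admits a finite flat
surjection from a quasi-projective scheme \cite[Thm.~2.1]{KV}.
\item[(iii)] The resolution property descends along finite locally free
surjections \cite[Prop.~5.3(vii)]{Gro}.
\item[(iv)] (Gabber) A gerbe banded by $\mu_m$ over a quasi-projective
$k$-scheme $Z$ carries a vector bundle of positive rank on which $\mu_m$
acts by the standard character \cite{dJ}.
\end{enumerate}
By (iv), a gerbe over $Z$ banded by a finite product $D=\prod\mu_{m_i}$ has
the resolution property. Indeed, taking tensor products gives a bundle
$E_\chi$ of positive rank and weight $\chi$ for every character $\chi$ of
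$D$. A quasi-coherent sheaf is the sum of its weight spaces $M_\chi$. Each
$M_\chi$ is a quotient of $E_\chi\otimes(E_\chi^\vee\otimes M_\chi)$, and
the second factor has weight zero, so it comes from $Z$.

\begin{proof}[Proof of Theorem \ref{MT:B}]
By (i)--(iii), it suffices to treat a gerbe $\ms G$ with finite \'etale
inertia $I\to\ms G$ over a connected quasi-projective scheme $Z$. Let $G$ be
a geometric fiber of $I$. The stack
$\ms H=\underline{\Isom}_{\ms G}(G,I)$ of group isomorphisms is a finite
\'etale cover of $\ms G$, so by (iii) it suffices to treat $\ms H$.
\'Etale locally on $Z$ we have $\ms G=BG$ and $\ms H=[\Aut(G)/G]$, where $G$
acts by composition with inner automorphisms. Thus $\ms H$ is a gerbe over a
finite \'etale $Z$-scheme $Z'$, and the tautological isomorphism bands it by
the center $C$ of $G$.

By (iii) we may make a finite extension of $k$. We may then write
$C=P\times D$, where $D$ is a product of groups of roots of unity and $P$ is
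the Sylow subgroup for the characteristic of $k$ (trivial in characteristic
zero). Pushing out along $C\to D$ gives $\ms H\to\ms D\to Z'$, with $\ms D$
banded by $D$. The stack $\ms D$ has affine diagonal and, as we just saw,
the resolution property. The morphism $\ms H\to\ms D$ is locally $BP$. The
regular representation of $P$ over $k$ is unitriangular in a suitable basis,
and its frame bundle $\GL_{|P|}/P$ is affine. So $\ms H\to\ms D$ is locally
R-unipotent, and Theorem \ref{MT:D}(1) completes the proof.
\end{proof}

\end{document}
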